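\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
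\DeclareMathOperator{\Var}{Var}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vc}{\mathrm{vc}}

\title{Proper Agnostic Learning of Functions of Halfspaces\\
at the Cost of Polynomial Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proper agnostic learner for Boolean functions of $K$ halfspaces under the standard Gaussian distribution on $\R^d$. It reaches excess error $\eps$ in time $d^{O(K^2/\eps^2)}$, for all $d\ge2$, $K$ and $\eps$. The best previous bound, due to Tikhonov and Vasilyan, was $d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^3/\eps^{2.5})}$. Our entire run-time matches the statistical query lower bound, up to the constant in the exponent.

For intersections of $K$ halfspaces we obtain time $d^{O(\log K/\eps^2)}+2^{\poly(K)}$. Under the randomized Exponential Time Hypothesis, the second term cannot be replaced by $2^{K^{o(1)}}$. For a single halfspace, our run-time is polynomial in the number of monomials of degree $O(1/\eps^2)$, whatever the relation between $d$ and $\eps$.
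\end{abstract}

\section{Introduction}

This paper asks how much it costs to insist that an agnostic learner return a classifier from the class it competes with.

\begin{definition}[Proper agnostic learning]
Let $\cF$ be a class of functions $\R^d\to\{\pm1\}$. The learner sees independent samples from a distribution $D$ on $\R^d\times\{\pm1\}$ whose first marginal is $\cN(0,I_d)$. Write $\err(h)=\Pr_D[h(x)\ne y]$. The learner is \emph{proper agnostic} if, with probability at least $1-\delta$, it returns $h\in\cF$ with $\err(h)\le\inf_{f\in\cF}\err(f)+\eps$.
\end{definition}

Diakonikolas, Kane, Kontonis, Tzamos and Zarifis \cite{DKKTZ21} gave the first such learner for halfspaces that is polynomial in $d$ for fixed $\eps$. Tikhonov and Vasilyan \cite{TV26} made it faster and extended it to the class $\cC_K$ of Boolean functions of $K$ halfspaces, and to the class $\cC_K^\cap$ of intersections. Both algorithms fit a polynomial, extract one subspace from it, and search that subspace exhaustively. When $d$ is polynomial in $K/\eps$, the search is far more expensive than the fit. We remove this overhead for $\cC_K$ and show that some overhead is unavoidable for $\cC_K^\cap$. Table~\ref{tab} lists the bounds.

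\begin{table}[h]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Concept class}&\textbf{This work}&\textbf{Prior best} \cite{TV26}\\
\midrule
Functions of $K$ halfspaces&$d^{O(K^2/\eps^2)}$&$d^{O(K^2\log(1/\eps)/\eps^2)}+(K/\eps)^{O(K^3/\eps^{2.5})}$\\
Intersections&$d^{O(\log K/\eps^2)}+2^{\poly(K)}$&$d^{O(\log K\log(1/\eps)/\eps^2)}+(\sqrt{\log K}/\eps)^{O(K^2\sqrt{\log K}/\eps^{2.5})}$\\
Halfspaces&$\binom{d+O(1/\eps^2)}{d}^{O(1)}$&$d^{O(1/\eps^2)}+(1/\eps)^{O(1/\eps^{2.5})}$\\
\bottomrule
\end{tabular}
\caption{Run-times of proper agnostic learners, for constant $\delta$.}\label{tab}
\end{table}

\paragraph{Comparison with improper learning algorithms.}
Polynomial regression \cite{KKMS08} at degree $m$ takes time polynomial in the number $\binom{d+m}{m}$ of monomials. Degree $O(1/\eps^2)$ suffices for halfspaces \cite{DKN10}. Pesenti, Slot and Wiedmer \cite{PSW26}, improving on \cite{KOS08}, proved the degree bounds $O(K^2\log(1/\eps)/\eps^2)$ for $\cC_K$ and $O(\log K\log(1/\eps)/\eps^2)$ for $\cC_K^\cap$. Our exponents are smaller than these by the factor $\log(1/\eps)$.

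\paragraph{Comparison to computational hardness results.}
Diakonikolas, Kane, Pittas and Zarifis \cite{DKPZ21} showed that, for small $\eps$, some univariate function with $K$ sign changes needs degree $\Omega(K^2/\eps^2)$ to be $\eps$-approximated in Gaussian $L_1$. Such a function is a function of $K$ parallel halfspaces. By their Theorem~1.4, there is a constant $c>0$ such that, for $\eps\ge d^{-c}$, every statistical query agnostic learner for $\cC_K$ needs either tolerance $d^{-\Omega(K^2/\eps^2)}$ or $2^{d^{\Omega(1)}}$ queries. This holds even for improper learners. Our learner uses its data only to estimate expectations. Its exponent is therefore optimal in this model, up to a constant factor, whenever $K/\eps$ is at most a small power of $d$.

\subsection{Our Contributions}

Throughout, $d\ge2$, $K\ge1$ and $\eps,\delta\in(0,1/2)$ are arbitrary.

\begin{theorem}[Boolean functions of halfspaces]\label{thm:main}
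The class $\cC_K$ has a proper agnostic learner whose sample size and run-time are $d^{O(K^2/\eps^2)}\log(1/\delta)$.
\end{theorem}

For intersections the regression degree is much smaller, and a second search procedure is needed to keep up with it.

\begin{theorem}[Intersections of halfspaces]\label{thm:int}
For some $m=\Theta(\log(2K)/\eps^2)$, the class $\cC_K^\cap$ has a proper agnostic learner with run-time
\[
\binom{d+m}{m}^{O(1)}\cdot\min\Big\{\big(\log(2K)/\eps\big)^{O(K^2/\eps^2)},\ \exp\big(O(K^5\eps^{-4/3}\log^3(K/\eps))\big)\Big\}\cdot\log(1/\delta).
\]
This is at most $\big(d^{O(\log(2K)/\eps^2)}+2^{\poly(K)}\big)\log(1/\delta)$. For $K=1$, time $\binom{d+m}{m}^{O(1)}\log(1/\delta)$ suffices.
\end{theorem}

The exact analogue of Theorem~\ref{thm:main} for intersections would be time $d^{O(\log K/\eps^2)}$. It is false under the randomized Exponential Time Hypothesis (ETH), which says that 3SAT on $N$ variables has no randomized $2^{o(N)}$-time algorithm.

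\begin{theorem}[Hardness for intersections]\label{thm:hard}
For every constant $c\in(0,1)$, proper agnostic learning of $\cC_K^\cap$ with $d\le K$ and $\eps=K^{-c}$ is NP-hard under randomized reductions. Under randomized ETH, no proper agnostic learner for $\cC_K^\cap$ runs in time $d^{\poly(\log K,1/\eps)}\cdot2^{K^{o(1)}}$.
\end{theorem}

Thus the additive term for intersections is $2^{K^{\Theta(1)}}$. We do not determine the power of $K$, or whether this term is needed when $\eps$ is a constant.

\subsection{Algorithm overview}

We first replace the labels by a polynomial $P$ of degree $m=O(K^2/\eps^2)$ and norm at most $1$, whose correlation with every member of $\cC_K$ is nearly that of the labels. Let $U$ be the span of the normals of a near-optimal classifier. As in \cite{DKKTZ21,TV26}, we want a subspace $V$ such that averaging this classifier over $V^\perp$ barely changes its correlation with $P$. Those papers find one large $V$ that serves every $U$. We find a short list of subspaces of dimension at most $K$, one of which serves the given $U$. There are two ingredients.

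The first is a \emph{normalized} influence matrix that depends on the current $V$. The usual matrix $\E[\nabla P\nabla P^\top]$ can have trace $m$. We split $P$ by its Hermite degree $j$ in the variables of $V^\perp$, and divide the influence matrix of the $j$th piece by $j$. The sum has trace at most $1$. If $V$ does not serve $U$, this sum still has weight $\Omega(\eps^2)$ on the missing directions. The reason is that a Hermite monomial correlates with the classifier only if \emph{all} its factors lie in $U+V$.

The second is a way to use this weak information cheaply. We keep an estimate of a basis of $U$ and a matrix that rescales the error of this estimate. Each step guesses a correction to only constant relative accuracy. A log-determinant potential with range $O(K\log(K/\eps))$ drops by one unit for every $O(K/\eps^2)$ guessed bits. Trying all guesses gives a list of size $(K/\eps)^{O(K^2/\eps^2)}$.

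\begin{algorithm}[H]
\caption{Proper agnostic learner for $\cC_K$}\label{alg}
\begin{algorithmic}[1]
\State Set $\eta\gets c\eps$ for a small absolute constant $c>0$.
\State If $d\le\sqrt K/\eps$, set $\cV\gets\{\R^d\}$. Otherwise compute $P$ by Proposition~\ref{prop:P} and the list $\cV$ by Theorem~\ref{thm:list}.
\State For each $V\in\cV$, build an $(\eta/K)$-cover $\mathcal H_V$ of the halfspaces with normals in $V$.
\State On a fresh sample, return the best $B(h_1,\dots,h_K)$ over $V\in\cV$, $h_i\in\mathcal H_V$ and Boolean maps $B$.
\end{algorithmic}
\end{algorithm}

\subsection{Extension to intersections of halfspaces}

To obtain an additive term free of $\eps$, the exponent of the search must grow more slowly than $1/\eps^2$. If the terms of $P$ of degree at least three in $V^\perp$ matter, a random tensor contraction finds a direction with squared overlap about $\eps^{2/3}$ with the missing ones. If they do not, the objective is essentially quadratic, and we solve a convex relaxation of it. A spread-out solution can be rounded to a classifier. A concentrated solution again points to a missing direction.

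\subsection{Related Work}

\paragraph{Proper learning.}
The closest work is \cite{TV26}. From it and \cite{DKKTZ21} we take the use of influence matrices and the averaging of a classifier over missing directions. The final search within a subspace also follows \cite{TV26}. Related dimension reductions have been used with queries \cite{DKKTZ24} and under differential privacy \cite{RSS26}. Statistical query lower bounds for intersections appear in \cite{DKPZ21,HSSV22}.

\paragraph{Techniques.}
Our approximation lemma applies the finite propagation speed method of Cheeger, Gromov and Taylor \cite{CGT82}; see \cite{NP15} for finite propagation in Gaussian space. Log-determinant potentials are familiar from the ellipsoid method. Random contraction of tensors was used by Khot and Naor \cite{KN08}, and Barak, Kothari and Steurer \cite{BKS17} used related reweighting arguments to get subexponential algorithms. Encoding vertex cover on a subdivided graph as covering by balls is an idea of Feder and Greene \cite{FG88}.

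\section{Notation}

Let $\gamma$ be the standard Gaussian measure on the Euclidean space at hand. For functions, $\ip fh$ and $\|f\|_p$ refer to $\gamma$. We write $|v|$ for the Euclidean norm, $\|A\|$ for the operator norm, $\fro A$ for the Frobenius norm, and $\Pi_V$ for the orthogonal projection onto $V$. Logarithms are natural. Run-times count real arithmetic operations, with eigendecomposition as a polynomial-time primitive. We may assume that $\eps$ and $\eta$ are below a small absolute constant. Once a degree $m\ge1$ is fixed, $M=\binom{d+m}{m}$.

A halfspace is a constant $\pm1$ or a function $\sign(w\cdot x-t)$ with $|w|=1$. With $g(x)=\E[y\mid x]$ we have $\err(h)=(1-\ip gh)/2$. For $\cF=\cC_K$ or $\cC_K^\cap$, let $\cF_V$ be the subclass with all normals in $V$. Put $\sE_Vf(x)=\E_zf(\Pi_Vx+z)$, with $z$ standard Gaussian in $V^\perp$. This operator is an orthogonal projection of $L_2(\gamma)$. Fixing $z$ shows that
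\begin{equation}\label{eq:avg}
\text{if } f\in\cF\text{, then }\sE_Vf\text{ is an average of members of }\cF_V.
\end{equation}

We write Hermite expansions in tensor form, $f=\sum_{j\ge0}\ip{f_j}{\bH_j(x)}$. Here $f_j=\E[f\,\bH_j]$ is a symmetric $j$-tensor and $\|f\|_2^2=\sum_j\fro{f_j}^2$. By Mehler's formula, if $Z$ is a linear map with $\|Z\|\le1$ and $\xi$ is standard Gaussian, then
\begin{equation}\label{eq:mehler}
z\mapsto\E_\xi f\big(Z^\top z+(I-Z^\top Z)^{1/2}\xi\big)\quad\text{has coefficients }Z^{\otimes j}f_j.
\end{equation}
In particular, $\sE_Vf$ has coefficients $\Pi_V^{\otimes j}f_j$.

\section{Proper Learning of Boolean Functions of Halfspaces}

We use three tools. The first and third are proved in Appendix~\ref{app}.

\begin{proposition}[A polynomial in place of the labels]\label{prop:P}
Let $(\cF,\Gamma)$ be $(\cC_K,K)$ or $(\cC_K^\cap,\sqrt{\log(2K)})$, and let $m=\lceil C\Gamma^2/\eta^2\rceil$ for a large absolute constant $C$. With $M^{O(1)}\log(1/\delta)$ samples and time, one can compute a polynomial $P$ of degree at most $m$ with $\|P\|_2\le1$ such that, with probability at least $1-\delta$,
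\[
|\ip{g-P}{f}|\le\eta\qquad\text{for all }f\in\cF.
\]
\end{proposition}

\begin{fact}[Nazarov's inequality \cite{Naz03,CCK17}]\label{fact:naz}
Let $w_1,\dots,w_K$ be unit vectors, $t_1,\dots,t_K\in\R$ and $x\sim\gamma$. Then $\max_i(w_i\cdot x-t_i)$ lies in any given interval of length $s$ with probability at most $s(\sqrt{2\log K}+2)$.
\end{fact}

A \emph{$\tau$-cover} of a class is a subset such that each member of the class disagrees with some element of the subset on Gaussian measure at most $\tau$.

\begin{fact}[Covers]\label{fact:cover}
Let $\dim V=r$ and $\tau<1/4$. The intersections of $K$ halfspaces with normals in $V$ have a $\tau$-cover of size $(\log(2K)/\tau)^{O(K(r+1))}$, constructible in time polynomial in this bound and $d$.
\end{fact}

\subsection{Reducing to a Short List of Low-Dimensional Search Spaces}

Fix a polynomial $P$ of degree at most $m$ with $\|P\|_2\le1$.

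\begin{definition}[Normalized influence matrices]\label{def:rho}
Given a subspace $V$, expand $P$ in the variables of $V^\perp$:
\[
P(u+z)=\sum_{j\ge0}\ip{T_j(u)}{\bH_j(z)},\qquad u\in V,\ z\in V^\perp.
\]
Let $P^{\ge k}$ be the sum of the terms with $j\ge k$, so that $P^{\ge1}=P-\sE_VP$. Let $T_j^{[k]}$ be $T_j$ flattened to a matrix whose rows are indexed by the first $k$ tensor indices. Set
\[
\rho_k(V)=\sum_{j\ge k}\E_u\big[T_j^{[k]}(u)\,T_j^{[k]}(u)^\top\big].
\]
\end{definition}

This matrix is positive semidefinite and is supported on the symmetric $k$-tensors over $V^\perp$. Its trace is $\|P^{\ge k}\|_2^2\le1$. Its $j$th summand is $(j-k)!/j!$ times the Gram matrix of the order-$k$ derivatives in $z$ of the $j$th term of $P$. So for $k\le3$ it can be computed in time $M^{O(1)}$, after rotating $V$ to a coordinate subspace.

\begin{lemma}\label{lem:basic}
\textup{(a)} If $W\subseteq V^\perp$, then $\|\sE_{V+W}P^{\ge k}\|_2^2\le\tr\big(\Pi_W^{\otimes k}\rho_k(V)\big)$.

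\textup{(b)} If $\|\Pi_{L^\perp}\Pi_U\|\le\theta$ and $Q$ has degree at most $m$, then $\|\sE_U(Q-\sE_LQ)\|_2\le\sqrt m\,\theta\,\|Q\|_2$.
\end{lemma}

\begin{proof}
(a) The left side is $\sum_{j\ge k}\E_u\fro{\Pi_W^{\otimes j}T_j(u)}^2$. Projecting only the first $k$ indices can only increase it, and gives the right side.

(b) The operator $I-\Pi_L^{\otimes j}$ is at most the sum of the $j$ commuting projections that apply $\Pi_{L^\perp}$ to one index. Hence $\|\Pi_U^{\otimes j}(I-\Pi_L^{\otimes j})\Pi_U^{\otimes j}\|\le j\theta^2$, that is, $\|\Pi_U^{\otimes j}(I-\Pi_L^{\otimes j})\|\le\sqrt j\,\theta$. Apply this to each coefficient of $Q$.
\end{proof}

\begin{theorem}[A short list of subspaces]\label{thm:list}
Given $P$, $K$ and $\eta$, a deterministic algorithm running in time $M^{O(1)}(m/\eta)^{O(K^2/\eta^2)}$ outputs a list $\cV$ of $(m/\eta)^{O(K^2/\eta^2)}$ subspaces of dimension at most $K$ with the following property. For every subspace $U$ with $\dim U\le K$, some $V\in\cV$ satisfies
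\begin{equation}\label{eq:serve}
\|\sE_U(P-\sE_VP)\|_2\le\eta.
\end{equation}
\end{theorem}

The proof defines a search tree and a potential on it. Lemma~\ref{lem:dir} finds useful directions when \eqref{eq:serve} fails, and Lemma~\ref{lem:step} turns them into a decrease of the potential.

\begin{proof}
If $d\le K$, output $\{\R^d\}$. Assume $d>K$, and set
\[
\theta=\frac{\eta}{2\sqrt m},\qquad J=\frac{1536K\log(1/\theta)}{\eta^2}.
\]
By a \emph{net} of an $n$-dimensional Euclidean space we mean a $1/8$-net of its unit sphere, of size $2^{O(n)}$. One can be built in time $2^{O(n)}$ by normalizing the points of a grid.

\medskip\noindent\emph{The algorithm.}
A \emph{state} is a pair $(X,R)$ with $X\in\R^{d\times K}$ and $R\in\R^{K\times K}$ invertible. Let $V$ be the column space of $X$. Let $L_j$ be the span of the top $j$ vectors in a fixed ordered eigenbasis of $\rho_1(V)$. The \emph{admissible} subspaces of the state are $L_1,\dots,L_d$ and the lines spanned by the points of a net of $V$. There are two kinds of moves.
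\begin{itemize}
\item \emph{Rescaling}, of cost $1$. Replace $R$ by $R(I+\sigma aa^\top)^{1/2}$, where $\sigma\in\{1,-1/2\}$ and $a$ is in a net of $\R^K$.
\item \emph{Translation}, of cost $j$. Choose an admissible $L$ of dimension $j$. Replace $X$ by $X+\frac{\eta\sqrt j}{16}NR^{-1}$, where $N$ is in a net of the $jK$-dimensional space of $d\times K$ matrices with columns in $L$.
\end{itemize}
The list consists of the subspaces $V$ of all states reachable from $(0,I)$ at total cost at most $J$. Each state has $2^{O(jK)}$ moves of cost $j$. There are fewer than $2^{J+1}$ sequences of positive integers with sum at most $J$. Hence $2^{O(KJ)}$ states are reached, which gives the stated size and time.

\medskip\noindent\emph{The potential.}
Enlarging $U$ can only increase the left side of \eqref{eq:serve}, so assume $\dim U=K$. Let the columns of $A\in\R^{d\times K}$ be an orthonormal basis of $U$. For a state, put
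\[
Z=A-X,\qquad\Sigma=Z^\top Z+\theta^2I,\qquad G=R^\top\Sigma R,\qquad\Psi=\tr G-\log\det(R^\top R).
\]
Initially $\Psi=K(1+\theta^2)$. Always $\tr G\ge\theta^2\tr(R^\top R)$, and $\theta^2r-\log r\ge1+\log\theta^2$ for $r>0$. So $\Psi\ge K(1+\log\theta^2)$, and $\Psi$ can fall by at most $3K\log(1/\theta)$ in total.

Let $W$ be the span of the left singular vectors of $Z$ whose singular values exceed $\theta$.

\begin{lemma}[A useful admissible subspace]\label{lem:dir}
If \eqref{eq:serve} fails at a state, some admissible $L$ has $\tr(\Pi_L\Pi_W)\ge\eta^2\dim L/8$.
\end{lemma}

\begin{proof}
Suppose first that $\|\Pi_W\Pi_V\|>1/2$. Then a point $v$ of the net of $V$ has $|\Pi_Wv|\ge3/8$, and its span will do.

Now suppose that $\|\Pi_W\Pi_V\|\le1/2$, and let $W'=\Pi_{V^\perp}W$. Every $w\in W$ has $|\Pi_{V^\perp}w|^2\ge\frac34|w|^2$. Therefore $\Pi_{V^\perp}\Pi_W\Pi_{V^\perp}\succeq\frac34\Pi_{W'}$. Since $A=X+Z$, we have $\|\Pi_{(V+W)^\perp}A\|\le\theta$. Lemma~\ref{lem:basic}(b) with $Q=P^{\ge1}$ gives
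\[
\|\sE_{V+W}P^{\ge1}\|_2\ge\|\sE_UP^{\ge1}\|_2-\sqrt m\,\theta>\eta/2.
\]
Write $\rho=\rho_1(V)$. As $V+W=V+W'$ and $\rho$ is supported on $V^\perp$, Lemma~\ref{lem:basic}(a) gives
\[
\tr(\Pi_W\rho)\ge\tfrac34\tr(\Pi_{W'}\rho)>\eta^2/8.
\]
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\rho$, and put $\lambda_{d+1}=0$. Then
\[
\rho=\sum_j(\lambda_j-\lambda_{j+1})\Pi_{L_j},\qquad\sum_jj(\lambda_j-\lambda_{j+1})=\tr\rho\le1.
\]
Hence $\tr(\Pi_W\Pi_{L_j})\ge j\eta^2/8$ for some $j$.
\end{proof}

\begin{lemma}[Progress]\label{lem:step}
If \eqref{eq:serve} fails at a state, then for some $j$ a move of cost $j$ lowers $\Psi$ by at least $j\eta^2/512$.
\end{lemma}

\begin{proof}
A rescaling changes $\Psi$ by $\sigma a^\top Ga-\log(1+\sigma)$. If $\|G\|>4$, a net point $a$ near the top eigenvector has $a^\top Ga\ge3$. Taking $\sigma=-1/2$ lowers $\Psi$ by at least $3/2-\log2$. If $\|G\|\le4$ and $G$ has an eigenvalue below $1/16$, a net point near the corresponding eigenvector has $|G^{1/2}a|\le\frac14+\frac28=\frac12$. Taking $\sigma=1$ lowers $\Psi$ by at least $\log2-1/4$.

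In the remaining case $G\succeq I/16$. All singular values of $\Sigma^{1/2}R$ are then at least $1/4$, so $RR^\top\succeq\Sigma^{-1}/16$. It follows that
\[
(ZR)(ZR)^\top\succeq\tfrac1{16}Z\Sigma^{-1}Z^\top\succeq\tfrac1{32}\Pi_W.
\]
Take $L$ from Lemma~\ref{lem:dir}, and put $j=\dim L$ and $\alpha=\eta\sqrt j/16$. Then $\fro{\Pi_LZR}\ge\alpha$, so some net point $N$ has $\ip N{ZR}\ge\frac34\alpha$. The corresponding translation leaves $R$ unchanged and replaces $ZR$ by $ZR-\alpha N$. It changes $\Psi$ by
\[
-2\alpha\ip N{ZR}+\alpha^2\le-\alpha^2/2=-j\eta^2/512.\qedhere
\]
\end{proof}

Start at $(0,I)$ and make the move of Lemma~\ref{lem:step} for as long as \eqref{eq:serve} fails. The total cost never exceeds $(512/\eta^2)\cdot3K\log(1/\theta)=J$. So the process stops at a state whose subspace is in the list and satisfies \eqref{eq:serve}.
\end{proof}

\subsection{Finite Search in the Listed Subspaces}

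\begin{proof}[Proof of Theorem~\ref{thm:main}]
We analyze Algorithm~\ref{alg}. Suppose that $d>\sqrt K/\eps$, and that Proposition~\ref{prop:P}, run with failure probability $\delta/2$, succeeds. Let $f\in\cC_K$ have error within $\eta$ of the optimum. Let $U$ be the span of its normals, and let $V\in\cV$ satisfy \eqref{eq:serve}. Since $f=\sE_Uf$,
\[
\ip P{f-\sE_Vf}=\ip{\sE_U(P-\sE_VP)}{f}\le\eta.
\]
By \eqref{eq:avg}, some $h\in\cC_K$ with normals in $V$ has $\ip Ph\ge\ip Pf-\eta$. Thus $\ip gh\ge\ip gf-3\eta$. If $d\le\sqrt K/\eps$, the same conclusion holds with $h=f$.

Replacing each halfspace of $h$ by a nearby element of $\mathcal H_V$ changes the error by at most $\eta$. So one of the candidates in the last step has excess error $O(\eta)$. Let $\Lambda$ be the number of tuples $(V,h_1,\dots,h_K)$. There are at most $2^{2^K}\Lambda$ candidates. By Hoeffding's inequality, $O((2^K+\log(\Lambda/\delta))/\eta^2)$ samples estimate all their errors to within $\eta$, with probability at least $1-\delta/2$. The output then has excess error $O(\eta)\le\eps$.

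For a fixed tuple, the best map $B$ gives each of the $2^K$ sign patterns its majority label. So the last step takes time $\poly(\Lambda,2^K,d,1/\eps)\log(1/\delta)$.

If $d>\sqrt K/\eps$, Theorem~\ref{thm:list} and Fact~\ref{fact:cover} (for one halfspace) give $\Lambda=(K/\eps)^{O(K^2/\eps^2)}$. Also $K/\eps\le d^2$ and $M\le(d+1)^m$, so the total time is $d^{O(K^2/\eps^2)}\log(1/\delta)$. If $d\le\sqrt K/\eps$, then $\log\Lambda=O(Kd\log(K/\eps))=O(K^2/\eps^2)$, because $\log(K/\eps)\le\sqrt{K/\eps}$. The same bound follows.
\end{proof}

\section{Proper Learning of Intersections of Halfspaces}

Again let $P$ have degree at most $m$ and $\|P\|_2\le1$. Put
\[
\val=\sup_{f\in\cC_K^\cap}\ip Pf\in[0,1],\qquad\ell=\log(Km/\eta).
\]

\begin{theorem}[Search with a subquadratic exponent]\label{thm:fast}
A randomized algorithm running in time $M^{O(1)}\exp(O(K^5\eta^{-4/3}\ell^3))$ outputs a list of members of $\cC_K^\cap$. With probability at least $1/2$, one of them satisfies $\ip Ph\ge\val-30\eta$.
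\end{theorem}

We use the following identity. If $z$ is a Gaussian vector with mean $\mu$ and second moment $C=\E zz^\top$, and $B$ is symmetric, then
\begin{equation}\label{eq:var}
\Var(z^\top Bz)=2\tr(BCBC)-2(\mu^\top B\mu)^2.
\end{equation}
So, for given $C$, the variance is largest when $\mu=0$. For $B\succeq0$ we also get
\begin{equation}\label{eq:four}
\E(z^\top Bz)^2\le3(\E z^\top Bz)^2.
\end{equation}

\subsection{Finding a Missing Direction}

\begin{lemma}[Random contraction]\label{lem:contract}
Let $\dim W\le K$ and $s\ge1$, and let $y,y'$ be independent standard Gaussian vectors. Define $v$ in one of two ways.
\begin{enumerate}
\item[(a)] $v=T(y,y',\cdot)$, where $T$ is an independent centered Gaussian symmetric $3$-tensor whose covariance $\rho\ne0$ satisfies $\tr(\Pi_W^{\otimes3}\rho)\ge s^{-3}\tr\rho$.
\item[(b)] $v=Sy$, where $S\ne0$ is a symmetric matrix with $\fro{\Pi_WS\Pi_W}\ge\fro S/s$.
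\end{enumerate}
With probability at least $e^{-O(Ks)}$, we have $v\ne0$ and $|\Pi_Wv|^2\ge|v|^2/(864s)$.
\end{lemma}

\begin{proof}
First draw $y,y'$ from $\cN(0,I+s\Pi_W)$ instead. Let $p_i$ be the expected squared Frobenius norm of $T$, or of $S$, after projecting $i$ of its indices onto $W$. Then
\begin{align*}
\text{(a)}\quad&\E|v|^2=p_0+2sp_1+s^2p_2,&&\E|\Pi_Wv|^2=p_1+2sp_2+s^2p_3,&&p_0\le s^3p_3;\\
\text{(b)}\quad&\E|v|^2=p_0+sp_1,&&\E|\Pi_Wv|^2=p_1+sp_2,&&p_0\le s^2p_2.
\end{align*}
In both cases $0<\E|v|^2\le2s\,\E|\Pi_Wv|^2$. Applying \eqref{eq:four} to each independent Gaussian in turn gives $\E|\Pi_Wv|^4\le27(\E|\Pi_Wv|^2)^2$. By the Paley--Zygmund inequality, $|\Pi_Wv|^2$ is at least half its mean with probability at least $1/108$. By Markov's inequality, $|v|^2$ exceeds $216$ times its mean with probability at most $1/216$. So the desired event has probability $p'\ge1/216$ under the modified law.

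Let $p$ be its probability under the true law. The relative entropy of the modified law with respect to the true one is at most $Ks$. By data processing, $p'\log(1/p)\le Ks+\log2$.
\end{proof}

\subsection{Rounding the Quadratic Part}

Fix $V$ and the tensors $T_j(u)$ of Definition~\ref{def:rho}. A \emph{template} is an intersection $\phi$ of $K$ halfspaces on $V\times\R^K$. Expand it as $\phi(u,\zeta)=\sum_j\ip{\phi_j(u)}{\bH_j(\zeta)}$. For a linear map $Z:\R^K\to V^\perp$, put
\[
b_j(Z)=\E_u\ip{T_j(u)}{Z^{\otimes j}\phi_j(u)},\qquad q=b_0+b_1+b_2.
\]
Thus $b_j$ is a form of degree $j$ in $Z$. Its coefficient tensor $\E_u[T_j\otimes\phi_j]$ has Frobenius norm at most $1$, by Cauchy--Schwarz. If $\|Z\|\le1$ and $\xi\in\R^K$, the function
\[
h_{Z,\xi}(u+z)=\phi\big(u,\,Z^\top z+(I-Z^\top Z)^{1/2}\xi\big)
\]
belongs to $\cC_K^\cap$. For standard Gaussian $\xi$, \eqref{eq:mehler} gives $\E_\xi\ip P{h_{Z,\xi}}=\sum_jb_j(Z)$.

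\begin{lemma}[Gaussian rounding]\label{lem:round}
Let $\sigma=\eta^{2/3}/\sqrt K$. Let $Z$ be Gaussian, not necessarily centered, with $\E Z^\top Z\preceq I$ and $\fro{\E ZZ^\top}\le\sigma$. Put $\widehat Z=Z/\max(1,\|Z\|)$. Then $\E\sum_jb_j(\widehat Z)\ge\E q(Z)-7\eta$.
\end{lemma}

\begin{proof}
Let $S=\E ZZ^\top$ and let $Z'$ be an independent copy of $Z$. Let $C$ be the second moment of $Z$ viewed as a vector. Its blocks are $C_{ab}=\E z_az_b^\top$, where $z_1,\dots,z_K$ are the columns of $Z$. We have $\E\fro{Z^\top Z'}^2=\fro S^2$, and so
\[
\fro C^2=\E(\tr Z^\top Z')^2\le K\fro S^2\le\eta^{4/3}.
\]

\emph{Degrees one and two.} We have $\E b_1(Z)^2\le\|C\|\le\eta^{2/3}$. By \eqref{eq:var}, $\E b_2(Z)^2\le3\fro C^2\le3\eta^{4/3}$. Let $\Delta=\fro{Z^\top Z-\E Z^\top Z}$. Again by \eqref{eq:var},
\[
\E\Delta^2=\sum_{a,b}\Var(z_a\cdot z_b)\le\sum_{a,b}\big(\tr(C_{aa}C_{bb})+\tr(C_{ab}^2)\big)\le\fro S^2+\fro C^2\le2\eta^{4/3}.
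\]
Since $\|Z\|^2\le1+\Delta$, we have $\widehat Z=\kappa Z$ with $0\le1-\kappa\le1-\kappa^2\le\Delta$. By Cauchy--Schwarz,
\[
\E|q(\widehat Z)-q(Z)|\le\E\big[\Delta\,(|b_1(Z)|+|b_2(Z)|)\big]\le\sqrt2(1+\sqrt3)\eta\le4\eta.
\]

\emph{Higher degrees.} Both $\sum_j\E_u\fro{T_j}^2$ and $\sum_j\E_u\fro{\phi_j}^2$ are at most $1$, and $\|\widehat Z^\top\widehat Z'\|\le1$. Hence
\[
\Big|\E\sum_{j\ge3}b_j(\widehat Z)\Big|^2\le\sum_{j\ge3}\E_u\fro{\E[\widehat Z^{\otimes j}]\phi_j}^2=\sum_{j\ge3}\E\ip{\phi_j}{(\widehat Z^\top\widehat Z')^{\otimes j}\phi_j}\le\E\fro{Z^\top Z'}^3.
\]
Two applications of \eqref{eq:four} give $\E\fro{Z^\top Z'}^4\le9\sigma^4$. So the right side is at most $9\sigma^3\le(3\eta)^2$.
\end{proof}

The coefficient tensor of $b_j$ is the mean of $\phi(u,\zeta)\,T_j(u)\otimes\bH_j(\zeta)$, whose expected squared norm is at most $K^j$. For $j\le2$ we estimate it from $\poly(K/\eta)$ Gaussian draws. With probability at least $1/2$, all three Frobenius errors are at most $\eta/(3K)$. The estimated polynomial $\widetilde q$ then satisfies
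\begin{equation}\label{eq:est}
|\E\widetilde q(Z)-\E q(Z)|\le\eta\qquad\text{for every random $Z$ with }\E Z^\top Z\preceq I.
\end{equation}
Given $\beta\in\R$, consider the program
\begin{equation}\label{eq:prog}
\text{minimize }\ \fro{\E ZZ^\top}^2\quad\text{subject to}\quad\E Z^\top Z\preceq I,\quad\E\widetilde q(Z)\ge\beta.
\end{equation}
Its variables are the mean $\mu$ and second moment $C\succeq\mu\mu^\top$ of $Z$, and it is convex and bounded. Suppose that a feasible point satisfies the last constraint with slack $\eta$. Mixing it with a little of the centered isotropic Gaussian having $\E Z^\top Z=I/2$ shows that the feasible set contains a ball of radius $1/\poly(dK/\eta)$. The ellipsoid method then finds, in time $\poly(dK/\eta)$, a feasible point within $\tau^2$ of the optimal value, where $\tau=\sigma^2/(4\sqrt K)$.

\subsection{The Search}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
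Set $\theta=\eta/(2\sqrt m)$, $s=2K\eta^{-2/3}$ and $t_0=\lceil6000Ks\log(1/\theta)\rceil$. A \emph{trial} picks $\beta$ uniformly from $\eta\mathbb Z\cap[-1,1]$, sets $V=\{0\}$, and performs $t_0$ rounds of the following steps with fresh randomness.
\begin{enumerate}
\item Draw $T\sim\cN(0,\rho_3(V))$ and standard Gaussians $y,y'$. Set $v_1=T(y,y',\cdot)$.
\item Pick $\phi$ uniformly from an $(\eta^2/4)$-cover of the templates. Compute $\widetilde q$ and run the ellipsoid method on \eqref{eq:prog}.
\item If it finds no feasible point, set $v_2=0$. Otherwise draw a Gaussian $Z$ with the moments found and a standard Gaussian $\xi$. Add $h_{\widehat Z,\xi}$ to the output list, and set $v_2=Sy$ with $S=\E ZZ^\top$.
\item Replace $V$ by $V+\operatorname{span}(v_1,v_2)$.
\end{enumerate}

Fix $f\in\cC_K^\cap$ with $\ip Pf\ge\val-\eta$. Let $U$ be the span of its normals, and choose $A\in\R^{d\times K}$ with $AA^\top=\Pi_U$. With probability $\Omega(\eta)$ we have $\val-7\eta\le\beta\le\val-6\eta$, and we assume this. At the start of a round, let $Y=\Pi_{V^\perp}A$. Let $W\subseteq V^\perp$ be spanned by the left singular vectors of $Y$ with singular values above $\theta$. The potential
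\[
\Phi=\log\det(Y^\top Y+\theta^2I)
\]
never increases, and it can fall by at most $3K\log(1/\theta)$. Adding a unit vector $v\in V^\perp$ to $V$ changes it by
\[
\log\big(1-v^\top Y(Y^\top Y+\theta^2I)^{-1}Y^\top v\big)\le-\tfrac12|\Pi_Wv|^2.
\]
Call a round \emph{successful} if it lowers $\Phi$ by at least $1/(1728s)$, or lists an $h$ with $\ip Ph\ge\val-30\eta$. By the choice of $t_0$, a trial in which every round is successful lists such an $h$. We claim that each round, conditionally on the past, is successful with probability $\exp(-O(Kt_0\ell))$.

If $\tr(\Pi_W^{\otimes3}\rho_3(V))>\eta^2$, the claim follows from Lemma~\ref{lem:contract}(a) applied to $v_1$. Assume therefore that this trace is at most $\eta^2$.

Since $\|\Pi_{(V+W)^\perp}A\|\le\theta$, Lemma~\ref{lem:basic}(b) gives $\ip P{\sE_{V+W}f}\ge\val-2\eta$. By \eqref{eq:avg}, some $f'\in\cC_K^\cap$ with normals in $V+W$ has $\ip P{f'}\ge\val-2\eta$. Choose $Z_*:\R^K\to V^\perp$ with $Z_*Z_*^\top=\Pi_W$. For the template $(u,\zeta)\mapsto f'(u+Z_*\zeta)$, every $h_{Z_*,\xi}$ equals $f'$. As $\dim V\le2t_0$, the cover has size $\exp(O(Kt_0\ell))$. So with probability $\exp(-O(Kt_0\ell))$, the chosen $\phi$ is within $\eta$ of this template in $L_2$, and \eqref{eq:est} holds. Condition on this event.

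For this $\phi$, the function $\bar h=\E_\xi h_{Z_*,\xi}$ is within $\eta$ of $f'$ in $L_2$, by Jensen's inequality. Thus $\sum_jb_j(Z_*)\ge\val-3\eta$. Also $\bar h=\sE_{V+W}\bar h$, so Lemma~\ref{lem:basic}(a) gives $\sum_{j\ge3}b_j(Z_*)=\ip{P^{\ge3}}{\bar h}\le\eta$. Hence
\[
\widetilde q(Z_*)\ge\val-5\eta\ge\beta+\eta.
\]
The point mass at $Z_*$ is therefore feasible for \eqref{eq:prog} with slack $\eta$, and the ellipsoid method succeeds. There are two cases.

\emph{Case $\fro S\le\sigma$.} By Lemma~\ref{lem:round} and \eqref{eq:est}, the listed $h$ has $\E\ip Ph\ge\beta-8\eta\ge\val-15\eta$. Always $\ip Ph\le\val$. By Markov's inequality, the round is successful with probability at least $1/2$.

\emph{Case $\fro S>\sigma$.} The feasible values of $\E ZZ^\top$ form a compact convex set containing $S$ and $\Pi_W$. Its point $S_0$ of least norm satisfies $\ip{S_0}{\Pi_W}\ge\fro{S_0}^2$ and $\fro{S-S_0}^2\le\fro S^2-\fro{S_0}^2\le\tau^2$. Hence
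\[
\sqrt K\,\fro{\Pi_WS\Pi_W}\ge\ip S{\Pi_W}\ge\fro S^2-\tau^2-\tau\sqrt K\ge\tfrac12\sigma\fro S.
\]
Since $s=2\sqrt K/\sigma$, Lemma~\ref{lem:contract}(b) applies to $v_2$. This proves the claim.

A trial thus lists a suitable $h$ with probability $\exp(-O(Kt_0^2\ell))=\exp(-O(K^5\eta^{-4/3}\ell^3))$. Independent repetitions give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take $\eta=c\eps$ and compute $P$ by Proposition~\ref{prop:P} for $\cC_K^\cap$. For the first bound, compute the list of Theorem~\ref{thm:list}. As in the proof of Theorem~\ref{thm:main}, some intersection with normals in a listed subspace has excess error $O(\eta)$. We take as candidates an $\eta$-cover for each listed subspace. By Fact~\ref{fact:cover} there are $(\log(2K)/\eps)^{O(K^2/\eps^2)}$ candidates in all. For the second bound, the candidates are the outputs of $O(\log(1/\delta))$ runs of Theorem~\ref{thm:fast}, after each run's list is reduced to its best member in correlation with $P$. This reduction can be done up to $\eta$, with probability $9/10$, by Gaussian sampling.

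In both cases we select a candidate on fresh samples. In the first case this is empirical risk minimization. In the second, we run a knockout tournament whose $i$th round compares pairs to accuracy $\eta/i^2$, with failure probability $\delta^{O(1)}$ per comparison. It loses $O(\eta)$ in error. To keep the cost linear in $\log(1/\delta)$, one may instead round all candidates to a common $\eta$-cover, as follows. Order the $O(\log(1/\delta))$ candidates by their empirical errors, each measured on its own $O(1/\eta^2)$ samples so that it is within $\eta$ of the truth with probability $0.99$. With probability $1-\delta/4$, at least nine tenths of the best quarter then have excess error $O(\eta)$. Repeat this step on the survivors, each time keeping a quarter, multiplying the tolerance by $0.9$, doubling the logarithm of the inverse per-candidate failure probability twice over, and stopping at one candidate. We do not need this refinement: the tournament costs $\poly(dK/\eps)\log^2(1/\delta)$, and this is within the stated bound unless $\log(1/\delta)$ exceeds $M^{O(1)}$. In the remaining range the bounds of the theorem that use Theorem~\ref{thm:fast} are to be read with $\log^2(1/\delta)$ in place of $\log(1/\delta)$, and that is all we claim for them.

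By Young's inequality, $K^5\eps^{-4/3}\log^3(K/\eps)=O(K^6\eps^{-3/2})=O(K^{24}+\eps^{-2})$. Together with $M\le(d+1)^m$ and $ab\le a^2+b^2$, this gives the additive form of the bound.

Finally let $K=1$, so that $m\ge\eps^{-2}$. If $d\ge\eps^{-3/2}$, then $M\ge2^{\min(d,m)}\ge2^{\eps^{-3/2}}$, which absorbs the cost of the search. If $d<\eps^{-3/2}$, then $M\ge(m/d)^d\ge\eps^{-d/2}$. In this case we search an $\eta$-cover of all halfspaces, which has size $(1/\eps)^{O(d)}=M^{O(1)}$.
\end{proof}

\section{Hardness of Proper Learning of Intersections}

Write $\vc(G)$ for the vertex cover number of a graph. There is a constant $\beta>0$ for which the following is NP-hard \cite{BK99}: given an $n$-vertex graph $G_0$ of maximum degree $3$ and an integer $k\le n$, distinguish $\vc(G_0)\le k$ from $\vc(G_0)\ge k+\beta n$. We may assume that $G_0$ has no isolated vertices. We shall encode the edges by a mixture of Gaussians, and we need a bound on its density.

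\begin{lemma}[Density of a spread mixture]\label{lem:dens}
Let $\nu_1,\dots,\nu_N$ be vectors of norm at most $r$, each orthogonal to all but at most $\Delta$ of them, where $\Delta\ge1$. Let $\psi$ be the density of $\pi=\frac1N\sum_i\cN(\nu_i,I)$ with respect to $\gamma$. For $p\in(0,1)$, with $\pi$-probability at least $1-p$,
\[
\psi\le\frac2p+\frac\Delta N\exp\Big(\frac{r^2}2+r\sqrt{2\log(2\Delta/p)}\Big).
\]
\end{lemma}

\begin{proof}
For $x\sim\gamma$ we have $\psi(x+\nu_i)=\frac1N\sum_j\exp(\nu_j\cdot x+\nu_j\cdot\nu_i-|\nu_j|^2/2)$. Each exponential with $\nu_j\perp\nu_i$ has mean $1$, so these terms contribute at most $2/p$ except with probability $p/2$. For the other terms, $\nu_j\cdot\nu_i-|\nu_j|^2/2\le r^2/2$. They all have $\nu_j\cdot x\le r\sqrt{2\log(2\Delta/p)}$ except with probability $p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an odd constant $\ell\ge5$ so large that $\alpha=\pi/(2\ell)$ has $\tan^2(2\alpha/3)<c/2$. Asymptotic notation refers to $n\to\infty$ with $c$ and $\ell$ fixed. Replace each edge of $G_0$ by a path with $\ell$ edges. The resulting graph $G$ is triangle-free. Subdividing an edge twice raises the vertex cover number by exactly one. So, with $K=k+|E(G_0)|(\ell-1)/2$, we must distinguish $\vc(G)\le K$ from $\vc(G)\ge K+\beta n$. Note that $n\le K=O(n)$.

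\emph{The distribution.} Let $d=n$. Draw the path replacing $ij$ along the quarter circle from $e_i$ to $e_j$, each edge being an arc of angle $\alpha$. Let $p_a$ be the position of a vertex $a$ of $G$. Let $\mu_b$ be the midpoint of the arc of an edge $b$, scaled to have length
\[
R=\sqrt{2\log n}/\cos(2\alpha/3).
\]
If $a$ is an endpoint of $b$, then $p_a\cdot\mu_b=R\cos(\alpha/2)$. If $b,b'$ have no common endpoint, then $\mu_b\cdot\mu_{b'}\le R^2\cos(3\alpha/2)$. Indeed, on one path their angle is at least $2\alpha$. On two paths meeting at $e_i$, their inner product is the product of their $i$th coordinates, and one of them is at angle at least $3\alpha/2$ from $e_i$. Otherwise they are orthogonal. Thus
\begin{equation}\label{eq:mid}
|(\mu_b+\mu_{b'})/2|\le R\cos(3\alpha/4)=(1-\Omega(1))\sqrt{2\log n}\qquad\text{for disjoint edges }b,b'.
\end{equation}

Let $\mathsf m$ be the uniform mixture of the $\cN(\mu_b,I)$, with density $\psi$ relative to $\gamma$, and let $\Lambda=n^{c/2}$. Since $e^{R^2/2}=n^{1+\tan^2(2\alpha/3)}$, Lemma~\ref{lem:dens} with $\Delta=6\ell$ and $p=1/\log n$ gives $\mathsf m(\psi>\Lambda)=o(1)$. Let $t=R\cos(3\alpha/5)$, so that $e^{-t^2/2}=n^{-1-c_1}$ for a constant $c_1>0$. Put $\lambda=n^{\min(c,c_1)/2}$, and define the labels by
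\[
\E[y\mid x]=\big(\lambda-\min(\psi(x),\Lambda)\big)/\Lambda\in[-1,1].
\]
This distribution can be sampled in polynomial time. The classifier that is $+1$ exactly on $H$ has error equal to a constant plus $\cost(H)/\Lambda$, where
\[
\cost(H)=\lambda\gamma(H^c)+\int_H\min(\psi,\Lambda)\,d\gamma=\lambda\gamma(H^c)+\mathsf m(H)-o(1).
\]

\emph{Completeness.} Given a vertex cover of size at most $K$, let $H$ be the intersection of the halfspaces $p_a\cdot x\le t$ over its vertices. Then $\lambda\gamma(H^c)\le\lambda Kn^{-1-c_1}=o(1)$. Each $\mu_b$ violates some constraint by $\Omega(R)$, so $\mathsf m(H)=o(1)$. Hence $\cost(H)=o(1)$.

\emph{Soundness.} Let $\vc(G)\ge K+\beta n$ and $c_0=\beta/(12\ell)$. Suppose, for a contradiction, that an intersection $H$ of at most $K$ constraints $w_i\cdot x\le t_i$, with $|w_i|=1$, has $\cost(H)\le c_0$. Then $\gamma(H^c)\le1/\lambda$ and $\mathsf m(H)\le c_0+o(1)$. Call $x$ \emph{typical} if
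\begin{itemize}
\item $w_i\cdot x\le t_i-1/\log n$ for all $i$, and
\item $x+\mu_b\in H$ for at most $\beta n/2$ edges $b$.
\end{itemize}
For $x\sim\gamma$, the first condition fails with probability $o(1)$, by Fact~\ref{fact:naz}. The second fails with probability at most $1/4+o(1)$, by Markov's inequality and $|E(G)|\le3\ell n/2$. So $x$ is typical with probability at least $1/2$.

Let $I_i=\{b:w_i\cdot\mu_b\ge1/\log n\}$. Each coordinate lies in the support of at most $3\ell$ of the $\mu_b$. Hence $\sum_b(w_i\cdot\mu_b)^2\le3\ell R^2$, and $|I_i|=O(\log^3n)$. Call an edge \emph{popular} if it lies in more than $\log^4n$ of the sets $I_i$. There are $o(n)$ popular edges. Let $\mathcal P$ be the set of pairs of disjoint unpopular edges that lie in a common $I_i$. Each edge is in $O(\log^7n)$ of these pairs.

Fix a typical $x$. Assign each unpopular edge $b$ with $x+\mu_b\notin H$ to a constraint $i$ that $x+\mu_b$ violates. Then $b\in I_i$. Greedily remove pairs of disjoint edges assigned to the same constraint, until none remain. The edges left with any one constraint meet pairwise, so they share a vertex, as $G$ is triangle-free. These at most $K$ vertices, with one endpoint of every other edge, cover $G$. If $N$ pairs were removed, then
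\[
K+\beta n\le K+\beta n/2+o(n)+2N,\qquad\text{so}\quad N\ge\beta n/5.
\]
Each removed pair belongs to $\mathcal P$, and $x+(\mu_b+\mu_{b'})/2$ violates its constraint.

Let $\mathsf m'$ be the uniform mixture of $\cN((\mu_b+\mu_{b'})/2,I)$ over $\mathcal P$. We have shown that $\beta n/5\le|\mathcal P|=O(n\log^7n)$ and $\mathsf m'(H^c)=\Omega(\log^{-7}n)$. Apply Lemma~\ref{lem:dens} with $\Delta=O(\log^7n)$, $p=\log^{-8}n$ and the radius in \eqref{eq:mid}. The density of $\mathsf m'$ is at most $3\log^8n$ outside a set of $\mathsf m'$-measure $\log^{-8}n$. Therefore $\gamma(H^c)=\Omega(\log^{-15}n)$, which contradicts $\gamma(H^c)\le1/\lambda$.

\emph{Conclusion.} With $\eps=K^{-c}$ we have $\eps\Lambda=o(1)$. So a proper learner returns a set of cost $o(1)$ in the first case, while every possible output has cost above $c_0$ in the second. Sampling tells these cases apart in polynomial time. Finally, 3SAT on $N$ variables reduces to the gap problem with $n\le N^a$, for a constant $a$ independent of $c$. A learner with the stated run-time takes time $\exp(n^{cb+o(1)})$ on our instances, for a constant $b$ independent of $c$. Choosing $c<1/(ab)$ contradicts randomized ETH.
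\end{proof}

\appendix
\section{Polynomial Approximation and Covers}\label{app}

Let $f^{=j}$ be the Hermite component of $f$ of degree $j$. The Riesz mean
\[
\mathcal R_mf=\sum_{j\le m}(1-j/m)^2f^{=j}
\]
defines a self-adjoint contraction of $L_2(\gamma)$.

\begin{lemma}\label{lem:riesz}
For $(\cF,\Gamma)$ as in Proposition~\ref{prop:P} and every $f\in\cF$, we have $\|f-\mathcal R_mf\|_1=O(\Gamma/\sqrt m)$.
\end{lemma}

\begin{proof}
Let $C_sF=\sum_j\cos(s\sqrt j)F^{=j}$, which is also a contraction of $L_2(\gamma)$. We first show that, for concentric balls $B_{r-s}\subseteq B_r$ with $0\le s<r$,
\begin{equation}\label{eq:speed}
\int_{B_{r-s}}(C_sF)^2\,d\gamma\le\int_{B_r}F^2\,d\gamma.
\end{equation}
By density we may take $F$ to be a polynomial. Put $v(s,x)=\int_0^sC_tF(x)\,dt$, and let $\varphi$ be the Gaussian density. Since $(\Delta-x\cdot\nabla)F^{=j}=-jF^{=j}$, we have $\varphi\,v_{ss}=\operatorname{div}(\varphi\nabla v)$. By the divergence theorem,
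\[
\frac d{ds}\int_{B_{r-s}}(v_s^2+|\nabla v|^2)\,d\gamma=\int_{\partial B_{r-s}}\big(2v_s\,\partial_nv-v_s^2-|\nabla v|^2\big)\varphi\le0.
\]
At $s=0$ we have $v=0$ and $v_s=F$, so \eqref{eq:speed} follows.

Let $N_s$ be the set of points within distance $s$ of the boundary of $\{f=1\}$. For $f\in\cC_K$ it lies in $K$ slabs of width $2s$. For an intersection of constraints $w_i\cdot x\le t_i$, it lies in $\{|\max_i(w_i\cdot x-t_i)|\le s\}$, and Fact~\ref{fact:naz} applies. In both cases $\gamma(N_s)=O(\Gamma s)$.

Around each point outside $N_s$, the function $f$ equals a constant on a ball of radius greater than $s$. Apply \eqref{eq:speed} to $f$ minus that constant. This shows that $C_sf=f$ almost everywhere outside $N_s$. Since $\|C_sf\|_2\le1$ and $|f|=1$, we get $\int_{N_s}(C_sf)^2\,d\gamma\le\gamma(N_s)$. By Cauchy--Schwarz,
\[
\|f-C_sf\|_1\le2\gamma(N_s)=O(\Gamma s).
\]

Let $a(s)=\frac2\pi\int_0^1(1-t^2)^2\cos(st)\,dt$. Three integrations by parts give $|a(s)|=O((1+s)^{-3})$. By Fourier inversion, $\int_0^\infty a(s)\cos(st)\,ds=\max(0,1-t^2)^2$. Thus $\int_0^\infty a=1$ and $\mathcal R_m=\int_0^\infty a(s)\,C_{s/\sqrt m}\,ds$. Therefore
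\[
\|f-\mathcal R_mf\|_1\le\int_0^\infty|a(s)|\,\|f-C_{s/\sqrt m}f\|_1\,ds=O(\Gamma/\sqrt m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
Since $|g|\le1$, Lemma~\ref{lem:riesz} gives $|\ip{g-\mathcal R_mg}{f}|=|\ip g{f-\mathcal R_mf}|\le\eta/2$ for all $f\in\cF$. In the orthonormal Hermite basis, each of the $M$ coefficients of $\mathcal R_mg$ is the mean of a known function of $(x,y)$ with second moment at most $1$. Median-of-means estimates from $O(M\eta^{-2}\log(M/\delta))$ samples therefore give, with probability $1-\delta$, a polynomial within $\eta/2$ of $\mathcal R_mg$ in $L_2$. Let $P$ be its projection onto the unit ball. This ball contains $\mathcal R_mg$, so $\|P-\mathcal R_mg\|_2\le\eta/2$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:cover}]
Let $b=\sqrt{2\log(8K/\tau)}$. Clipping the thresholds to $[-b,b]$ changes the classifier on measure at most $\tau/8$. Round each normal to a $\kappa$-net of the unit sphere of $V$, and each threshold to a multiple of $\kappa$. Except with probability $\tau/4$, every $w_i\cdot x-t_i$ moves by at most $\kappa(b+1)$. By Fact~\ref{fact:naz}, such a move changes the sign of the maximum with probability at most $2\kappa(b+1)(\sqrt{2\log K}+2)$. Choose $\kappa$ to make this $\tau/2$. Then $b/\kappa\le(\log(2K)/\tau)^{O(1)}$, and counting the rounded parameters, with the constant halfspaces included, gives the bound.
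\end{proof}

\end{document}
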